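\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper,top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\graphs}{\mathcal{G}}
\newcommand{\strongproduct}{\boxtimes}
\newcommand{\typeclass}[2]{T^{#1}_{#2}}
\newcommand{\ball}[2]{B_{#1}(#2)}
\newcommand{\Frate}{\overline{F}}

\title{A short proof of the asymptotic equipartition property for sources with an ambiguous alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tasn\'adi and Vrana that an irreducible stationary Markov source with an arbitrary confusability graph has the asymptotic equipartition property with respect to the asymptotic spectrum of graphs. The lower bound is deduced from the upper bound by splitting the set of strings into three parts. The argument uses only the axioms of a spectral point, the definition of its probabilistic refinement and the convergence of block frequencies. It therefore proves the theorem for every stationary ergodic source.
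\end{abstract}

\section{Introduction}

For a stationary ergodic source over a finite alphabet, the number of strings of length $n$ needed to collect a fixed probability $c\in(0,1)$ grows with an exponent that does not depend on $c$, namely the entropy rate \cite{shannon1948,mcmillan1953}. This is one form of the asymptotic equipartition property. K\"orner \cite{korner1973} found a counterpart for memoryless sources in which some pairs of letters, the edges of a graph $G$, cannot be told apart. There a set of strings is measured by the clique cover number of the subgraph that it induces in the strong power $G^{\strongproduct n}$, and the exponent is the graph entropy of the complement of $G$.

Every element $f$ of Zuiddam's asymptotic spectrum of graphs \cite{zuiddam2019}, for instance the fractional clique cover number or the Lov\'asz number, provides such a measure of size. Following Tasn\'adi and Vrana \cite{tasnadi2022}, we say that a source $\mu$ with confusability graph $G$ has the asymptotic equipartition property if, for each such $f$, the sequence
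\begin{equation}\label{eq:sn}
s_n=\min_{\substack{S\subseteq V(G)^n \\ \mu_{1\ldots n}(S)\ge c}}\frac{1}{n}\log f(G^{\strongproduct n}[S])
\end{equation}
has a limit which is the same for all $c\in(0,1)$. Here $\mu_{1\ldots n}$ is the distribution of the first $n$ letters. Vrana \cite{vrana2021} established this for memoryless sources, where the limit is given by the probabilistic refinement $F$ of $f$. The main result of Tasn\'adi and Vrana \cite[Theorem 5.3]{tasnadi2022} is that for irreducible stationary Markov chains $s_n$ converges to the $F$-rate
\begin{equation}\label{eq:Frate}
\Frate(G,\mu)=\lim_{n\to\infty}\frac{1}{n}F(G^{\strongproduct n},\mu_{1\ldots n}).
\end{equation}

In their proof, the only one known to us, most of the work goes into the lower bound. A set of probability at least $c$ is shown to fill a substantial part of some second-order type class. The size of that class is estimated using the enumeration of Markov types, and a first-order type class is then covered by randomly permuted copies of the set. This loses a mutual information term, which is removed by passing to long blocks, of length coprime to the period, and invoking the Markov property.

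In this work we show that these steps can all be omitted, because the lower bound is a consequence of the upper bound. If the set of strings is cut into three parts, then $F(G^{\strongproduct n},\mu_{1\ldots n})$ is at most the average of $\log f$ over the parts, plus $\log 3$. By the upper bound, after discarding a set of negligible probability, no part has exponent appreciably above the $F$-rate. Hence no part of probability at least $c$ can have exponent appreciably below it. The Markov property plays no role, so we obtain the theorem for all stationary ergodic sources. The existence of the limit \eqref{eq:Frate} comes out of the same inequality.

The ingredients have precedents. For the von Neumann entropy, Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko\l a \cite[Section 3]{bjelakovic2004} turn an upper bound into a limit by the same principle, through a lemma on classical distributions. Our partition inequality is a version with several parts of \cite[Lemma 4.1]{tasnadi2022}, where the complement of $S$ is estimated trivially, so that the bound is sharp only as $c\to1$. We prove it directly. The upper bound uses types of blocks, as in \cite{tasnadi2022}. We combine this with the choice of a good offset for the blocks, a familiar device in ergodic theory (see \cite{shields1996}), and with the concatenation of type classes that underlies the concavity of $F$ in \cite{vrana2021}.

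Section~\ref{sec:ambiguous} fixes the definitions. Section~\ref{sec:partitions} contains the partition inequality. In Section~\ref{sec:ergodic} we construct typical sets and prove the main theorem, and in Section~\ref{sec:Markov} we specialize it to Markov chains.

\section{Ambiguous alphabets}\label{sec:ambiguous}

Graphs are finite and simple, and logarithms are to base $2$. We write $H[A]$ for the subgraph induced on $A$ and $G\sqcup H$ for the disjoint union. Two distinct vertices of the strong product $G\strongproduct H$ are adjacent if they are adjacent or equal in both coordinates. The relation $H\le G$ means that some map $V(H)\to V(G)$ sends distinct nonadjacent vertices to distinct nonadjacent vertices. A spectral point is a nonnegative graph parameter $f$ such that
\begin{equation*}
f(G\sqcup H)=f(G)+f(H),\qquad f(G\strongproduct H)=f(G)f(H),\qquad f(K_1)=1,
\end{equation*}
and $f(H)\le f(G)$ whenever $H\le G$. The spectral points form the asymptotic spectrum $\Delta(\graphs)$.

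Fix $f\in\Delta(\graphs)$. When the ambient graph $H$ is clear, we abbreviate $f(H[A])$ to $f(A)$. For a set of strings, the ambient graph is always the corresponding strong power. We use three rules:
\begin{align}
& f(A)\le f(B_1)+\dots+f(B_r)\quad\text{if }A\subseteq B_1\cup\dots\cup B_r, \label{eq:cover} \\
& f(A\times B)=f(A)f(B), \label{eq:product} \\
& 1\le f(A)\le\lvert A\rvert\quad\text{if }A\neq\emptyset. \label{eq:size}
\end{align}
The first holds because sending each vertex to its copy in some $B_i$ containing it shows that $H[A]\le H[B_1]\sqcup\dots\sqcup H[B_r]$. The second is multiplicativity, and the third follows from the first and $f(K_1)=1$.

The type of a string is the empirical distribution of its letters. Strings in $V(H)^N$ have at most $(N+1)^{\lvert V(H)\rvert}$ different types. Let $\typeclass{N}{Q}$ be the set of those of type $Q$, and $\typeclass{N}{\mathcal{U}}$ the set of those whose type belongs to $\mathcal{U}$. For a distribution $P$ on $V(H)$, the (logarithmic) probabilistic refinement of $f$ is defined by \cite[Theorem 1.1]{vrana2021}
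\begin{equation}\label{eq:F}
F(H,P)=\lim_{\epsilon\to0}\limsup_{N\to\infty}\frac{1}{N}\log f(\typeclass{N}{\ball{\epsilon}{P}}),
\end{equation}
where $\ball{\epsilon}{P}$ is the open ball in total variation distance. The outer limit exists by monotonicity, and $0\le F(H,P)\le\log\lvert V(H)\rvert$ by \eqref{eq:size}.

In \cite{tasnadi2022} the same quantity is introduced as $\lim_{N\to\infty}\frac{1}{N}\log f(\typeclass{N}{P_N})$, where $P_N$ is the type of a string of length $N$ and $P_N\to P$. The two definitions agree by \cite[Proposition 3.4]{vrana2021}. The proofs below use only \eqref{eq:F}.

\section{Partitions}\label{sec:partitions}

The entropy of a random letter is at most the cost of naming the part of a partition in which it lies, plus the expected logarithm of the size of that part. The same is true for $F$, with size measured by $f$.

\begin{lemma}\label{lem:partition}
Let $V(H)$ be the disjoint union of the (possibly empty) sets $B_1,\ldots,B_r$, and suppose that $f(B_i)\le 2^{t_i}$ for each $i$. Then every distribution $P$ on $V(H)$ satisfies
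\begin{equation}
F(H,P)\le\sum_{i=1}^rP(B_i)t_i+\log r.
\end{equation}
\end{lemma}
\begin{proof}
The $r^N$ boxes $B_{i_1}\times\dots\times B_{i_N}$ cover $V(H)^N$. If a box contains a string of type $Q$, then each index $i$ occurs in it exactly $NQ(B_i)$ times, so by \eqref{eq:product} the value of $f$ on the box is at most $2^{N\sum_iQ(B_i)t_i}$. Applying \eqref{eq:cover} to the boxes that meet $\typeclass{N}{\ball{\epsilon}{P}}$ gives
\begin{equation*}
\frac{1}{N}\log f(\typeclass{N}{\ball{\epsilon}{P}})\le\sup_{Q\in\ball{\epsilon}{P}}\sum_{i=1}^rQ(B_i)t_i+\log r.
\end{equation*}
Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Ergodic sources}\label{sec:ergodic}

Let $G$ be a graph with vertex set $V$, and let $\mu$ be the distribution of a stationary ergodic process $X_1,X_2,\ldots$ with values in $V$. The only property of $\mu$ that we need is the following instance of the ergodic theorem: for every $k\ge1$ and $w\in V^k$,
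\begin{equation}\label{eq:frequencies}
\frac{1}{N}\bigl\lvert\{0\le i<N : X_{i+1}\ldots X_{i+k}=w\}\bigr\rvert\to\mu_{1\ldots k}(w)\quad\text{in probability as }N\to\infty.
\end{equation}

We first construct typical sets. A string can be cut into blocks of length $k$ with $k$ different offsets, and we call it typical if at least one offset puts it in a type class on which $f$ is small.

\begin{lemma}\label{lem:typical}
Let $k\ge1$ and $R>\frac{1}{k}F(G^{\strongproduct k},\mu_{1\ldots k})$. There are sets $A_n\subseteq V^n$ such that $\mu_{1\ldots n}(A_n)\to1$ and $f(A_n)\le2^{nR}$ for all large $n$.
\end{lemma}
\begin{proof}
All types in this proof are over the alphabet $V^k$. Choose $R'$ with $\frac{1}{k}F(G^{\strongproduct k},\mu_{1\ldots k})<R'<R$. By \eqref{eq:F} there is a ball $\mathcal{U}$ around $\mu_{1\ldots k}$ such that $f(\typeclass{N}{\mathcal{U}})\le2^{NkR'}$ for all large $N$.

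Let $n\ge2k$ and $m=\lfloor n/k\rfloor-1$. For $x\in V^n$ and $0\le j<k$, let $Q_j(x)$ be the type of $x_{j+1}\ldots x_{j+km}$, read as a string of $m$ blocks of length $k$. Put
\begin{equation*}
A_n=\bigl\{x\in V^n : f(\typeclass{m}{Q_j(x)})\le2^{nR'}\text{ for some }j\bigr\}.
\end{equation*}
This is the union of the sets $V^j\times\typeclass{m}{Q}\times V^{n-km-j}$ with $0\le j<k$ and $f(\typeclass{m}{Q})\le2^{nR'}$. Since $n-km<2k$, rules \eqref{eq:cover}--\eqref{eq:size} give
\begin{equation*}
f(A_n)\le k(m+1)^{\lvert V\rvert^k}\lvert V\rvert^{2k}\,2^{nR'}\le2^{nR}
\end{equation*}
for large $n$.

The average $\frac{1}{k}\sum_jQ_j(x)$ is the empirical distribution of the overlapping blocks $x_{i+1}\ldots x_{i+k}$, $0\le i<km$. By \eqref{eq:frequencies} it lies in $\mathcal{U}$ with probability tending to $1$. When it does, we have $\typeclass{m}{Q_0(x)}\times\dots\times\typeclass{m}{Q_{k-1}(x)}\subseteq\typeclass{km}{\mathcal{U}}$, and so, for large $n$,
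\begin{equation*}
\prod_{j=0}^{k-1}f(\typeclass{m}{Q_j(x)})\le f(\typeclass{km}{\mathcal{U}})\le2^{km\cdot kR'}\le\bigl(2^{nR'}\bigr)^k.
\end{equation*}
One of the $k$ factors is then at most $2^{nR'}$, which means that $x\in A_n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph, $\mu$ a stationary ergodic source over $V(G)$, and $f\in\Delta(\graphs)$ with probabilistic refinement $F$. Then the $F$-rate \eqref{eq:Frate} exists, and for every $c\in(0,1)$
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\min_{\substack{S\subseteq V(G)^n \\ \mu_{1\ldots n}(S)\ge c}}\frac{1}{n}\log f(G^{\strongproduct n}[S])=\Frate(G,\mu).
\end{equation}
\end{theorem}
\begin{proof}
Let $\rho=\inf_{k\ge1}\frac{1}{k}F(G^{\strongproduct k},\mu_{1\ldots k})\ge0$. Fix $R>\rho$ and take the sets $A_n$ given by Lemma~\ref{lem:typical}. Let $S_n$ attain the minimum $s_n$ in \eqref{eq:sn}, and let $p_n=\mu_{1\ldots n}(S_n)\ge c$. For large $n$ the set $A_n$ has probability at least $c$, so $s_n\le R$.

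Split $V^n$ into $S_n$, $A_n\setminus S_n$ and the remainder. The values of $f$ on these parts are at most $2^{ns_n}$, $2^{nR}$ and $\lvert V\rvert^n$. Their probabilities are $p_n$, at most $1-p_n$, and $o(1)$, respectively. By Lemma~\ref{lem:partition},
\begin{equation}\label{eq:chain}
\begin{split}
\rho\le\frac{1}{n}F(G^{\strongproduct n},\mu_{1\ldots n})
 & \le p_ns_n+(1-p_n)R+o(1) \\
 & \le cs_n+(1-c)R+o(1) \\
 & \le R+o(1),
\end{split}
\end{equation}
where the last two steps use $p_n\ge c$ and $s_n\le R$. As $R>\rho$ is arbitrary, this shows that $\Frate(G,\mu)$ exists and equals $\rho$. It also gives
\begin{equation*}
\frac{\rho-(1-c)R}{c}\le\liminf_{n\to\infty}s_n\le\limsup_{n\to\infty}s_n\le R,
\end{equation*}
and letting $R$ decrease to $\rho$ yields $s_n\to\rho$.
\end{proof}

\section{Markov chains}\label{sec:Markov}

Irreducible stationary Markov chains are ergodic, whether or not they are periodic, so Theorem~\ref{thm:main} contains the theorem of Tasn\'adi and Vrana. In this case the general ergodic theorem is not needed. It is enough to know the law of large numbers for finite irreducible chains: the fraction of time spent in each state converges almost surely to its stationary probability \cite[Theorem 1.10.2]{norris1997}.

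\begin{corollary}[{\cite[Theorem 5.3]{tasnadi2022}}]\label{cor:Markov}
Let $G$ be a graph and $\mu$ the distribution of a stationary Markov chain on $V(G)$ that is irreducible on the support of $\mu_1$. Then \eqref{eq:main} holds for all $f\in\Delta(\graphs)$ and $c\in(0,1)$. In particular, $(G,\mu)$ has the asymptotic equipartition property.
\end{corollary}
\begin{proof}
The overlapping blocks $X_{i+1}\ldots X_{i+k}$ form a Markov chain on the support of $\mu_{1\ldots k}$, with stationary distribution $\mu_{1\ldots k}$. It is irreducible, because the original chain can move from the last letter of one such block to the first letter of any other and then spell out that block. The law of large numbers gives \eqref{eq:frequencies}, which is all that Section~\ref{sec:ergodic} uses.
\end{proof}

Property \eqref{eq:frequencies} is preserved when a function is applied to each letter. Thus \eqref{eq:main} also holds for hidden Markov sources with an irreducible stationary hidden chain, a case obtained in \cite[Section 6]{tasnadi2022} by pulling back the confusability graph.

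\end{document}
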